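\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Positive Kobayashi curvature and peak sections]
{Positive Kobayashi curvature, peak sections and ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Feng, Liu and Wan that positive
Kobayashi curvature implies ampleness. The curvature is used only to find local
holomorphic sections whose length has a strict maximum. Finitely many of them
give a positively curved metric on $\cO_{P(E^*)}(1)$ by an explicit formula.
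The proof needs no cohomology, no integration along fibers and no
regularization theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ on a compact complex
manifold $M$ of dimension $n$, and let $P(E^*)$ be the bundle of lines in $E^*$.
The bundle $E$ is ample \cite{Hart} if $\cO_{P(E^*)}(1)$ is ample. By Kodaira's
embedding theorem, this means that $\cO_{P(E^*)}(1)$ has a smooth Hermitian
metric of positive curvature. Griffiths positive bundles are ample \cite{Gri},
and Y.-H. Du and S.-Y. Xie \cite{DX} have recently shown that the converse fails.

S. Kobayashi \cite[Theorem 5.1]{Ko} characterized the ampleness of $E$ by the
existence of a negatively curved Finsler metric on $E^*$, and asked whether
positively curved Finsler metrics on $E$ characterize it too. K. Liu and X. Wan
\cite{LW} have now found ample bundles with no such metric. The other
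implication is true, by the following theorem of H. Feng, K. Liu and X. Wan.
The definitions are recalled in Section \ref{sec1}.

\begin{thm}[Feng--Liu--Wan \cite{FLW}]\label{main}
A holomorphic vector bundle on a compact complex manifold is ample whenever it
carries a strongly pseudoconvex complex Finsler metric $G$ of positive
Kobayashi curvature.
\end{thm}

The purpose of this note is to prove Theorem \ref{main} using only calculus and
compactness.

The natural candidate for a negatively curved metric on $E^*$, proposed in
\cite{Ko}, is the dual metric $G^*$. It works when $G$ is fiberwise strongly
convex, by A. Sommese \cite{So} and J.-P. Demailly \cite[Theorem 2.5]{Dem}. In
general $G^*$ need not be smooth, and we know of three ways around this.
\begin{itemize}
\item The proof in \cite{FLW} is cohomological. It obtains the projectivity of
$P(E^*)$ from a fiber integral, and then combines the Andreotti--Grauert
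vanishing theorem, Serre duality, the structure of $\mathrm{Pic}\,P(E^*)$ and
the cohomological criterion for ampleness.
\item K.-R. Wu \cite{Wu1} gave a differential geometric proof. He puts an
$L^2$-metric on the direct image $S^mE^*$ of $\cO_{P(E)}(m)$, shows that it is
Griffiths negative for large $m$, and takes its $m$-th root.
\item One can also prove that the continuous function $G^*$ is plurisubharmonic
and then regularize it. For norms, duality of this kind is found in the work of
L. Lempert \cite{Le1,Le2}. Liu and Wan \cite{LW} take this route without
assuming convexity, for semipositive curvature on an ample bundle, and it can be
adapted to Theorem \ref{main}. The smoothing requires an approximation theorem
of Richberg or Greene--Wu type \cite{Ri,GW}; see \cite[Section 2.3]{Wu3}.
\end{itemize}

Our approach uses $G^*$ only to define the compact set
$S=\{G^*=1\}\subset E^*$. Positive curvature gives, through each nonzero vector
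of $E$, a local holomorphic section $s$ whose length has a strict maximum at
that vector. By perturbing and cutting off $|\langle\xi,s\rangle|^2$, we get a
smooth function $u$ on $E^*$ which exceeds $1$ at a prescribed point of $S$, and
whose Levi form is positive at all points of $S$ where $u\geq1$. Finitely many
of the sets $\{u_j>1\}$ cover $S$, and the required metric is
\begin{equation}\label{formula}
(u_1^m+\cdots+u_N^m)^{1/m},\qquad m\gg0.
\end{equation}
Indeed, the errors caused by the cut-offs occur only where $u_j<1$, so a high
power suppresses them. Thus one finite sum replaces the vanishing theorems, the
curvature of the direct image, and the regularization. Only smooth functions
are ever differentiated.

The individual devices are known. Reading Kobayashi curvature from local
holomorphic sections is the point of view of \cite{Le1,Le2} and
\cite[Section 5]{Wu1}, and removing the Levi polynomial is the classical way to
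obtain a peak. Patching local functions which are dominated near the edge of
their domains is Richberg's idea \cite{Ri}, and taking high powers is a standard
convexification. The $m$-th root in \eqref{formula} parallels the one in
\cite{Wu1}, and a small negatively curved local Hermitian metric is added for
strictness also in \cite[Section 2.3]{Wu3}. Our contribution is to combine them
into the direct construction \eqref{formula}.

As an application, the formula makes visible a convexity property first
obtained by Wu.

\begin{cor}[Wu \cite{Wu1}]\label{convex}
Under the hypothesis of Theorem \ref{main}, the dual bundle carries a fiberwise
convex, strongly pseudoconvex Finsler metric of negative Kobayashi curvature.
\end{cor}

Section \ref{sec1} contains the definitions and the construction of peak
sections. Theorem \ref{main} is proved in Section \ref{sec2}, and Corollary
\ref{convex} in Section \ref{sec3}.

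\section{Complex Finsler metrics and peak sections}\label{sec1}

In this section we recall the Kobayashi curvature and draw from its positivity
the one consequence that we need.

Write $E^o$ for the complement of the zero section in $E$. Local holomorphic
coordinates on $M$ and a local holomorphic frame of $E$ give coordinates
$(z,v)=(z^1,\dots,z^n,v^1,\dots,v^r)$ on $E$. Greek subscripts on a function
denote derivatives in $z$, and Latin subscripts derivatives in $v$. For
example, $G_{\alpha\bar j}=\partial^2G/\partial z^\alpha\partial\bar v^j$.
Repeated coordinate indices are summed.

\begin{defn}[\cite{Ko,FLW}]\label{def}
A \emph{complex Finsler metric} is a continuous function $G:E\to[0,\infty)$,
smooth and positive on $E^o$, such that $G(z,\lambda v)=|\lambda|^2G(z,v)$ for
$\lambda\in\C$. It is \emph{strongly pseudoconvex} if $(G_{i\bar j})$ is
positive definite on $E^o$. In that case let $(G^{\bar lk})$ be the inverse
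matrix and put
\[
R_{i\bar j\alpha\bar\beta}
=-G_{i\bar j\alpha\bar\beta}+G_{i\bar l\alpha}\,G^{\bar lk}\,G_{k\bar j\bar\beta}.
\]
Then $G$ has \emph{positive (negative) Kobayashi curvature} if the $n\times n$
matrix $(R_{i\bar j\alpha\bar\beta}v^i\bar v^j)$ is positive (negative) definite
on $E^o$.
\end{defn}

Homogeneity gives the Euler identities $G_{i\bar j}v^i=G_{\bar j}$,
$G_{i\bar j}\bar v^j=G_i$ and $G_{i\bar j}v^i\bar v^j=G$. Differentiating them
in $z$ and $\bar z$, we find
\begin{equation}\label{schur}
-R_{i\bar j\alpha\bar\beta}v^i\bar v^j
=G_{\alpha\bar\beta}-G_{\alpha\bar l}\,G^{\bar lk}\,G_{k\bar\beta}.
\end{equation}

\begin{defn}
Let $0\neq v\in E_x$. A \emph{peak section} through $v$ is a holomorphic section
$s$ of $E$ on a neighborhood of $x$ such that $s(x)=v$ and $G(s(y))<G(v)$ for
all $y\neq x$ in that neighborhood.
\end{defn}

\begin{lemma}\label{peak}
If $G$ is strongly pseudoconvex with positive Kobayashi curvature, then there is
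a peak section through every $v\in E^o$.
\end{lemma}

\begin{proof}
Center the coordinates $z$ at the base point of $v$. Let $A^k_\alpha$ be the
value of $G_{\alpha\bar l}G^{\bar lk}$ at $(0,v)$, and set
\[
t^k(z)=v^k-A^k_\alpha z^\alpha,\qquad g(z)=G(z,t(z)).
\]
By the chain rule, with the derivatives of $G$ taken at $(0,v)$,
\[
g_{\alpha\bar\beta}(0)
=G_{\alpha\bar\beta}-A^k_\alpha G_{k\bar\beta}
-\bigl(G_{\alpha\bar j}-A^k_\alpha G_{k\bar j}\bigr)\overline{A^j_\beta}.
\]
The bracket vanishes by the choice of $A$, and what remains is \eqref{schur}.
So $(g_{\alpha\bar\beta})$ is negative definite at $0$, and hence so is
$(\log g)_{\alpha\bar\beta}=g_{\alpha\bar\beta}/g-g_\alpha\overline{g_\beta}/g^2$.
Taylor's formula gives a holomorphic polynomial $Q$ with $Q(0)=0$ such that
\[
\log g(z)-2\operatorname{Re}Q(z)
=\log g(0)+(\log g)_{\alpha\bar\beta}(0)\,z^\alpha\bar z^\beta+O(|z|^3).
\]
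The left side is $\log G(s(z))$ for the holomorphic section $s=e^{-Q}t$, which
satisfies $s(0)=v$. The right side has a strict local maximum at $0$.
\end{proof}

\section{Peak sections and ampleness}\label{sec2}

In this section we prove Theorem \ref{main}, so $G$ is assumed to satisfy its
hypothesis. For $\xi\in E_x^*$ put
\[
G^*(\xi)=\max_{0\neq v\in E_x}\frac{|\langle\xi,v\rangle|^2}{G(v)},
\qquad\text{and let}\qquad S=\{\xi\in E^*: G^*(\xi)=1\}.
\]
In a local trivialization the maximum can be taken over the fixed sphere
$|v|=1$, so $G^*$ is continuous. It is also positive on $(E^*)^o$ and satisfies
$G^*(\lambda\xi)=|\lambda|^2G^*(\xi)$. As $M$ is compact, $S$ is therefore a
compact subset of $(E^*)^o$ which projects onto $P(E^*)$.

Below, the Levi form of a function on $E^*$ is always considered on the whole
tangent space of the complex manifold $E^*$.

\begin{lemma}\label{bump}
For every $\eta\in S$ there is a smooth function $u:E^*\to[0,\infty)$, given on
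each fiber by a semipositive Hermitian form, such that
\begin{itemize}
\item[(i)] $u(\eta)>1$;
\item[(ii)] $\ddb u>0$ at every point of $S\cap\{u\geq1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the base point of $\eta$. Since $G^*(\eta)=1$, there is $v\in E_x$
with $|\langle\eta,v\rangle|^2=G(v)=1$. Lemma \ref{peak} gives a peak section
$s$ through $v$. After shrinking and rescaling, we may assume that its domain is
a coordinate ball $\{|z|<3\}$ centered at $x$, over which $E^*$ has linear
holomorphic fiber coordinates $\xi_1,\dots,\xi_r$. Choose a smooth function
$\chi:M\to[0,1]$, equal to $1$ on $\{|z|\leq1\}$ and supported in
$\{|z|\leq2\}$. For $\varepsilon>0$ define
\[
u(z,\xi)=\chi(z)\Bigl(|\langle\xi,s(z)\rangle|^2
+\varepsilon\,(1+|z|^2)\,|\xi|^2\Bigr),
\]
with Euclidean norms, and extend $u$ by zero. Then
$u(\eta)=1+\varepsilon|\eta|^2>1$, which is (i).

On the compact set $S\cap\{1\leq|z|\leq2\}$ we have
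\[
|\langle\xi,s(z)\rangle|^2\leq G(s(z))<1,
\]
so we can fix $\varepsilon$ so small that $u<1$ there. Then $S\cap\{u\geq1\}$
lies over the open ball $\{|z|<1\}$. Over this ball $u=|F|^2$, where $F$ is the
holomorphic map with components
\[
\langle\xi,s(z)\rangle,\qquad \sqrt\varepsilon\,\xi_i,\qquad
\sqrt\varepsilon\,z^\alpha\xi_i\qquad(1\leq i\leq r,\ 1\leq\alpha\leq n).
\]
Hence $\partial\bar\partial u(X,\bar X)=|dF(X)|^2$ for every $(1,0)$-vector $X$.
If $dF(X)=0$, then $d\xi_i(X)=0$ and $\xi_i\,dz^\alpha(X)=0$ for all $i,\alpha$.
At a point with $\xi\neq0$ this forces $X=0$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (i) and the compactness of $S$, there are functions $u_1,\dots,u_N$ as in
Lemma \ref{bump} such that
\[
\mu:=\min_{S}\,\max_{1\leq j\leq N}u_j>1.
\]
Fix a smooth positive $(1,1)$-form $\Omega$ on the manifold $E^*$. By (ii) and
compactness, there are constants $c,C>0$ such that, for every $j$,
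\[
\ddb u_j\geq c\,\Omega\quad\text{on }S\cap\{u_j\geq1\},\qquad
\ddb u_j\geq-C\,\Omega\quad\text{on }S.
\]
For an integer $m\geq2$ let $H=u_1^m+\cdots+u_N^m$. At every point of $S$,
\begin{equation}\label{key}
\ddb H\ \geq\ m\sum_{j=1}^N u_j^{m-1}\,\ddb u_j
\ \geq\ m\,\bigl(c\,\mu^{m-1}-NC\bigr)\,\Omega.
\end{equation}
In the first inequality we dropped the semipositive forms
$m(m-1)u_j^{m-2}\sqrt{-1}\,\partial u_j\wedge\bar\partial u_j$. For the second,
note that a term of the sum is positive if $u_j\geq1$, and is at least
$-C\Omega$ if $u_j<1$. Moreover some $u_j$ is at least $\mu$, and its term is at
least $c\mu^{m-1}\Omega$. Since $\mu>1$, we can fix $m$ with $c\mu^{m-1}>NC$.
Then $\ddb H>0$ at every point of $S$.

The function $H$ is smooth, positive on $S$, and satisfies
$H(\lambda\xi)=|\lambda|^{2m}H(\xi)$. So $H^{1/m}$ is a smooth Hermitian metric
on $\cO_{P(E^*)}(-1)$. If $q:(E^*)^o\to P(E^*)$ is the projection, the curvature
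form $\Theta$ of the dual metric on $\cO_{P(E^*)}(1)$ is given by
\begin{equation}\label{curv}
m\,q^*\Theta=\ddb\log H
=\frac{\ddb H}{H}-\frac{\sqrt{-1}\,\partial H\wedge\bar\partial H}{H^2}.
\end{equation}
Let $Y$ be a nonzero $(1,0)$-vector on $P(E^*)$, and lift it to a $(1,0)$-vector
$X$ at a point of $S$. The radial field $T=\xi_i\,\partial/\partial\xi_i$
satisfies $q_*T=0$ and $\partial H(T)=mH\neq0$. Adding a multiple of $T$ to $X$,
we may thus assume that $\partial H(X)=0$. Now \eqref{curv} gives
\[
-\sqrt{-1}\,\Theta(Y,\bar Y)=\frac{\partial\bar\partial H(X,\bar X)}{mH}>0.
\]
Hence $\cO_{P(E^*)}(1)$ is positive, that is, $E$ is ample.
\end{proof}

\section{Applications}\label{sec3}

In this section we record two by-products of the construction.

\begin{proof}[Proof of Corollary \ref{convex}]
Consider the Finsler metric $K=H^{1/m}$ on $E^*$. On each fiber, $\sqrt K$ is
the $\ell^{2m}$-norm of the seminorms $\sqrt{u_1},\dots,\sqrt{u_N}$. So
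$\sqrt K$ is a norm and $K$ is convex. By \eqref{curv},
\[
\ddb K=K\bigl(q^*\Theta+\sqrt{-1}\,\partial\log K\wedge\bar\partial\log K\bigr).
\]
Both terms are semipositive. The first has kernel $\C T$, on which the second is
positive, so the Levi matrix of $K$ is positive definite on $(E^*)^o$. Its fiber
block and the Schur complement of that block are then positive definite as well.
By Definition \ref{def} and \eqref{schur}, applied to $K$, this says that $K$ is
strongly pseudoconvex with negative Kobayashi curvature.
\end{proof}

\begin{rem}
The smoothness, pseudoconvexity and curvature of $G$ entered Section \ref{sec2}
only through Lemma \ref{peak}. Theorem \ref{main} and Corollary \ref{convex}
therefore hold for any continuous function $G$ on $E$ which is positive on
$E^o$, satisfies $G(\lambda v)=|\lambda|^2G(v)$, and has a peak section through
every nonzero vector.
\end{rem}

\end{document}
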